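\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[text={150mm,225mm},centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Xns}{X_{\mathrm{ns}}^+}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

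\title[Torsion when $j$ has bounded degree]{The upper order of torsion when the $j$-invariant has bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d_0\in\Z^+$. We prove that a non-CM elliptic curve $E$ over a number field $F$ with $[\Q(j(E)):\Q]\le d_0$ satisfies
\[ \#E(F)[\tors]\le C(d_0)\,[F:\Q]. \]
When CM curves are included, it follows that the largest torsion subgroup in degree $d$ has upper order exactly $\frac{e^\gamma\pi}{\sqrt3}\,d\log\log d$, for every $d_0$. If $[\Q(j(E)):\Q]$ is odd, we also obtain the optimal bound $C(d_0)[F:\Q]^{1/2}$ for the exponent in the non-CM case. These results are unconditional. The linear bound can be improved to $o([F:\Q])$ if and only if Serre's uniformity question has a positive answer in degree at most $d_0$.
\end{abstract}

\maketitle

\section*{Notation}
\noindent
Isogenies and complex multiplication (CM) are taken over $\Qbar$. We write $\gal_F$ for the absolute Galois group of a number field $F$, and $\exp A$ for the exponent of a finite abelian group $A$. The number of primes dividing $n$ is $\omega(n)$, and the sum of the divisors of $n$ is $\sigma_1(n)$. Implied constants are absolute unless we indicate otherwise.

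A sum $\sum_v$ runs over the places of a sufficiently large number field $k$, with weights $[k_v:\Q_v]/[k:\Q]$, and $|\cdot|_v$ extends a standard absolute value of $\Q$. The Weil height is $h(a)=\sum_v\log^+|a|_v$, with $h(\infty)=0$. For an elliptic curve $E$, or a point $x$ of a modular curve, $h(E)$ and $h(x)$ denote the height of the $j$-invariant. Comparison with the Faltings height shows that $h(E')\ll h(E)+\log 2n$ if there is an isogeny $E\to E'$ of degree $n$.

\section{Introduction}

\subsection{Earlier bounds on torsion}
Let $T(d)$ be the largest order of $E(F)[\tors]$ for an elliptic curve $E$ over a number field $F$ of degree $d$. It is finite by Merel's theorem \cite{Me96}. Clark and Pollack \cite[Conj.~1.1]{CP18} record the conjecture that
\begin{equation}\label{conj}
T(d)=O(d\log\log d).
\end{equation}
For the analogous maximum over CM curves they proved \cite[Thms.~1.1, 1.4]{CP17} that
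\begin{equation}\label{cm}
\limsup_{d\to\infty}\frac{T_{\mathrm{CM}}(d)}{d\log\log d}=\frac{e^\gamma\pi}{\sqrt3},
\end{equation}
and that curves with $j=0$ already attain this value.

In \cite{CP18} they considered curves with $j$-invariant of fixed degree $d_0$, and conjectured a polynomial bound in $d$ for each $d_0$. For $j(E)\in\Q$ their bounds are $O_\epsilon(d^{5/2+\epsilon})$ for the order of $E(F)[\tors]$ and $O_\epsilon(d^{3/2+\epsilon})$ for its exponent. Their results for $d_0>1$ assume that $j(E)$ lies in a suitable fixed quadratic field, or GRH, or a uniform bound on isogenies. For $j(E)\in\Q$, Bourdon and Genao \cite{BG24} lowered the two powers to $3/2+\epsilon$ and $1+\epsilon$. Bourdon \cite{Bo26} then obtained $1+\epsilon$ and $1/2+\epsilon$ for non-CM curves with $j(E)\in\Q$. Her Hypothesis~4 asserts that, for every $d_0$, non-CM curves satisfy these last bounds with $\epsilon=0$.

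\subsection{Optimal bounds}
Our main result is the bound on the order in that hypothesis, for all $d_0$ and for whole isogeny classes.

\begin{thm}\label{T1}
For each $d_0\in\Z^+$ there is $C=C(d_0)$ with the following property. Let $F$ be a number field of degree $d$. Let $E_{/F}$ be a non-CM elliptic curve isogenous to a curve whose $j$-invariant has degree at most $d_0$. Then
\[ \#E(F)[\tors]\le Cd. \]
\end{thm}

\noindent
Define $T_{\le d_0}(d)$ like $T(d)$, using only curves with $[\Q(j(E)):\Q]\le d_0$. Theorem~\ref{T1} and \eqref{cm} give the conjecture \eqref{conj} for these curves, with the exact constant.

\begin{thm}\label{T2}
For every $d_0\in\Z^+$,
\[ \limsup_{d\to\infty}\frac{T_{\le d_0}(d)}{d\log\log d}=\frac{e^\gamma\pi}{\sqrt3}. \]
\end{thm}

\noindent
In odd degree we obtain the other half of Bourdon's hypothesis as well.

\begin{thm}\label{T3}
Let $F$ be a number field of degree $d$, and let $E_{/F}$ be a non-CM elliptic curve with $[\Q(j(E)):\Q]=d_0$. Suppose that $d_0$ is odd, or that $E$ is not isogenous to any Galois conjugate with a different $j$-invariant. Then
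\[ \exp E(F)[\tors]\le C(d_0)\,d^{1/2}. \]
\end{thm}

\noindent
This is best possible, because a point of order $n$ generates an extension of degree at most $n^2$.

The last theorem describes the room left in Theorem~\ref{T1}. Let $T^{\neg\mathrm{CM}}_{\le d_0}(d)$ be the non-CM version of $T_{\le d_0}(d)$. Let $\mathrm{SU}(d_0)$ be the following form of Serre's uniformity question \cite{Se72}: for all sufficiently large primes $\ell$, every non-CM elliptic curve over a number field of degree at most $d_0$ has mod $\ell$ Galois image containing $\SL_2(\F_\ell)$.

\begin{thm}\label{T4}
If $\mathrm{SU}(d_0)$ holds, then $T^{\neg\mathrm{CM}}_{\le d_0}(d)\ll_{d_0}\sqrt{d\log\log d}$ for $d\ge3$. If it fails, then
\[ 0<\limsup_{d\to\infty}T^{\neg\mathrm{CM}}_{\le d_0}(d)/d<\infty. \]
\end{thm}

\noindent
The first bound is the one asked for by Hindry and Silverman \cite{HS99}; its link with Serre's question was noted by Breuer \cite{Br10}. We do not decide which alternative holds. Nor do we prove \eqref{conj} itself: our constants depend on $d_0$, and they are ineffective.

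\subsection{Strategy of the proofs}
The arguments of \cite{CP18,BG24,Bo26} use ramification above each prime $\ell$ dividing the torsion order. They lose a bounded factor at each $\ell$, and hence a factor $d^\epsilon$ in all. To avoid this we must bound the number of reducible primes, and we must control entanglement among arbitrarily many nonsplit Cartan primes. We do both by bounding heights of points on modular curves. The main external inputs are the following three theorems.

\begin{thm}[Kolyvagin--Logach\"ev \cite{KL89}; Kato {\cite[Cor.~14.3]{Ka04}}]\label{kato}
Let $f$ be a weight $2$ newform, of any level and character, and let $A_f$ be the associated abelian variety over $\Q$. If $L(f,1)\ne0$, then $A_f(\Q)$ is finite.
\end{thm}

\begin{thm}[Le Fourn; a weak form of {\cite[Thm.~5.2]{LF16}}]\label{lefourn}
Let $E$ be a non-CM elliptic curve over a number field of degree at most $d$. Let $R$ be squarefree. Suppose that for each prime $\ell\mid R$ the mod $\ell$ image lies in a Borel subgroup or in the normalizer of a Cartan subgroup. Then
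\[ R\ll_d 4^{\omega(R)}\big(h(E)+\omega(R)+1\big)^2. \]
\end{thm}

\begin{thm}[Cadoret--Tamagawa; see {\cite[Thm.~2.3]{CP18}}]\label{arai}
For fixed $\ell$ and $d$, the $\ell$-adic Galois images of non-CM elliptic curves over number fields of degree at most $d$ have bounded index in $\GL_2(\Z_\ell)$.
\end{thm}

\noindent
In \S2 we prove a version of Mumford's gap principle \cite{Mu65} that is uniform in the level: distinct points of a modular curve have almost nonpositive N\'eron--Tate pairing. In \S3 we use a linear relation among Hecke correspondences whose coefficients are all positive. Together with the gap principle, it forces these pairings to be small in absolute value. Theorem~\ref{kato} gives a second relation, in which the height of the point is then the dominant term. So the height is small, and Theorem~\ref{lefourn} applies. In \S4 we deduce that Galois orbits in the adelic Tate module are large, and the four theorems follow.

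Several of these ideas have precedents. Rank zero quotients were used by Mazur \cite{Ma78} and Merel \cite{Me96}. Bilu and Parent \cite{BP11} played a height bound against isogeny estimates. Parent \cite{Pa18} combined the winding quotient with Mumford's principle to obtain a conditional height bound for quadratic points of $X_0(\ell)$. Proper subgroups of a single nonsplit Cartan normalizer over $\Q$ were treated in \cite{LFL21,FL23}. Bourdon \cite{Bo26} observed that the modular curves describing entanglement often have rank zero quotients.

\section{Heights on modular curves}

\subsection{A gap principle}
Let $N\ge3$ be squarefree. Let $X(N)$ be the connected modular curve over $\Qbar$ classifying elliptic curves with a basis of the $N$-torsion of fixed Weil pairing. Let $X$ be its quotient by a subgroup of $\SL_2(\Z/N\Z)$, and let $D$ be the degree of $j\colon X\to\PP^1$.

We identify a point $x\in X$ with the class of $x-D^{-1}j^*(\infty)$ in $\Jac(X)(\Qbar)\otimes\R$. We write $\ip{\ ,\ }$ for the N\'eron--Tate pairing and $\|x\|^2=\ip{x,x}$. Fibres of $j$ have class zero, and so do cusps, by the Manin--Drinfeld theorem. Pullback and pushforward are adjoint.

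For a place $v$, put
\[ \lambda_v(a,b)=\log^+|a|_v+\log^+|b|_v-\log|a-b|_v . \]
This is the Green function on $\PP^1$ for the measure $\mu_v$, where $\mu_v$ is Haar measure on the unit circle if $v$ is infinite, and the unit mass at the Gauss point if $v$ is finite. On the complex or Berkovich curve attached to $X$, let $g_v(x,y)$ be the symmetric Green function for $D^{-1}j^*\mu_v$, normalized to have integral zero against this measure; see \cite{Zh93,Th05}. By uniqueness, summing $g_v(x,\cdot)$ over a fibre of a map between two such curves gives the Green function of the lower curve. In particular,
\begin{equation}\label{fibre}
\sum_{y\in j^*(a)}g_v(x,y)=\lambda_v(j(x),a).
\end{equation}
On degree zero divisors with disjoint supports, $g_v$ is N\'eron's local symbol, and these symbols sum to $-\ip{\ ,\ }$. Apply this to $x-D^{-1}j^*(a)$ and $y-D^{-1}j^*(b)$, for general $a,b$. Using \eqref{fibre} we get
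\begin{equation}\label{global}
\sum_v g_v(x,y)=\frac{h(x)+h(y)}{D}-\ip{x,y}\qquad(x\ne y).
\end{equation}

\begin{prop}\label{gap}
We have $g_v\ge-c_v/D$, where $c_v=24\log(1/|N|_v)$ for finite $v$ and $c_v\ll\log N$ for infinite $v$. Consequently
\[ \ip{x,y}\le\frac{h(x)+h(y)+O(\log N)}{D}\qquad(x\ne y). \]
\end{prop}

\begin{proof}
By summing over fibres we may assume $X=X(N)$. In each variable, $g_v$ is superharmonic off the support of $j^*\mu_v$. By the minimum principle we may therefore assume that both variables lie in this support.

\medskip\noindent
Case 1: $v$ is finite and $v\nmid N$. Then $X$ has irreducible good reduction. The support is a single point, at which $g_v$ vanishes.

\medskip\noindent
Case 2: $v$ lies over a prime $\ell\mid N$. By \cite[Ch.~13]{KM85}, the support consists of $\ell+1$ points $\zeta_L$ of equal mass. They are indexed by the line $L\subset\F_\ell^2$ that corresponds to $\mu_\ell$. Thus $\sum_Lg_v(\zeta_L,\cdot)=0$.

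Let $u_L$ be the modular unit $\Delta(E/L)/\Delta(E)$. Its expansion is $\ell^{12}\Delta(q^\ell)/\Delta(q)$ at the cusps that retract to $\zeta_L$. At the other cusps it is $\Delta(\varepsilon q^{1/\ell})/\Delta(q)$ with $\varepsilon^\ell=1$. So $\log|u_L|_v$ equals $-12\log\ell$ at $\zeta_L$ and $0$ at every other $\zeta_{L'}$. The divisor of $u_L$ retracts to
\[ \frac{(\ell-1)D}{\ell+1}\Big(\zeta_L-\frac1\ell\sum_{L'\ne L}\zeta_{L'}\Big). \]
By the Poincar\'e--Lelong formula, $\log|u_L|_v+\frac{\ell-1}{\ell}D\,g_v(\zeta_L,\cdot)$ is constant on the support. Hence $g_v(\zeta_L,\cdot)$ has oscillation at most $24\log\ell/D$ there, and it has mean zero.

\medskip\noindent
Case 3: $v$ is infinite. The hyperbolic measure is also pulled back from $\PP^1$. So $g_v$ differs from the hyperbolic Green function by $(p(j(x))+p(j(y)))/D$, where $p$ is a continuous function on $\C$ independent of $N$. On the support this is $O(1/D)$.

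The hyperbolic Green function is a positive absolute multiple of
\[ \int_0^\infty\big(K_t(x,y)-1/V\big)\,dt, \]
where $K_t\ge0$ is the heat kernel and $V=\pi D/3$. On the support we have $K_1(x,x)\ll1$, since $K_1$ is at most the heat kernel of level one. Selberg's bound $3/16$ for the spectral gap \cite{Se65} gives $|K_t(x,y)-1/V|\ll e^{-3t/16}$ for $t\ge1$. Splitting the integral at $t=6\log D$ shows that it is at least $-O(\log D)/D$.

\medskip\noindent
The last assertion follows from \eqref{global}.
\end{proof}

\subsection{Green functions on small discs}
Put $t_b=j-b$ for finite $b$, and $t_\infty=1/j$. Call a disc $\{|t_b|_v<r\}$ \emph{standard} if its preimage in $X$ is a disjoint union of discs $U_Q$, one for each $Q\in j^{-1}(b)$, and $U_Q$ has a coordinate $z$ with $t_b=z^{e_Q}$.

\begin{lemma}\label{discs}
There is an absolute constant $A$ with the following property. Put $r_v=|6N|_v^A$ for finite $v$ and $r_v=N^{-A}$ for infinite $v$. Then the discs of radius $r_v$ about $0,1728,\infty$ are standard. So is the disc of radius $r_v\min(|b|_v,|b-1728|_v)$ about any other $b$.
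\end{lemma}

\begin{proof}
We may assume $X=X(N)$. If $v$ is infinite, these discs contain no branch point except possibly the centre, and the claim is clear. Let $v$ be finite.

Suppose $|j|_v>1$ on the disc. The covering is then given by $q^{1/N}$, where the Tate parameter satisfies $qj\in1+j^{-1}\Z[[j^{-1}]]$. The claim follows because an analytic function $\phi$ with $|\phi-1|_v<|N|_v^2$ has an $N$th root.

Otherwise, use a family $y^2=x^3+a_4x+a_6$ with invariant $j$. If $b\ne0,1728$, take $a_4=3j(1728-j)$ and $a_6=2j(1728-j)^2$. If $b=0$, take $a_6=1$ and solve for $a_4$ as a power series in $z=j^{1/3}$. If $b=1728$, take $a_4=1$ and solve for $a_6$ as a power series in $z=(j-1728)^{1/2}$. Rescale so that $\max(|a_4|_v,|a_6|_v)=1$ at the centre. A constant change of variables, with denominators dividing a fixed power of $6$, then gives the central fibre good reduction. For $A$ large, the coefficients of the new equation vary by less than $|N|_v^2$ on the disc. By Hensel's lemma for multiplication by $N$, each $N$-torsion point of the central fibre extends to an analytic section. So the covering splits over the disc in $j$, respectively in $z$.
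\end{proof}

\noindent
Put $\rho_v=\log(1/r_v)$. Enlarging $A$, we have $c_v\le\rho_v$ and $\sum_v\rho_v\ll\log N$. Let $\mathcal J$ be a finite set consisting of $0,1728,\infty$ and some other CM $j$-invariants. Shrink $r_v$ by a constant factor at finitely many places, all depending only on $\mathcal J$. We can then assume that the discs of radius $r_v$ about the points of $\mathcal J$ are standard and disjoint. Constants in the next lemma may depend on $\mathcal J$. For a disc $U$, let $g_U(x,\cdot)$ be the Dirichlet Green function with pole $x\in U$, extended by zero outside $U$.

\begin{lemma}\label{local}
Let $U=U_Q$ lie over one of the above discs, centred at $b$, and let $x\in U$.
\begin{enumerate}
\item[a)] For all $y$ we have $g_v(x,y)\ge g_U(x,y)-O(\rho_v/D)$.
\item[b)] Suppose $b\in\mathcal J$ and $|t_b(x)|_v<r_v^2$. Then for every $a\in\PP^1$,
\[ \sum_{y\in j^*(a)}|g_v(x,y)-g_U(x,y)|\ll\rho_v, \]
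where the difference at $y=x$ is defined by continuity. Moreover, $g_v(x,y)=-\log|z(x)-z(y)|_v+O(\rho_v)$ for $y\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $y\notin U$ this is Proposition~\ref{gap}. On $U$, the function $g_v(x,\cdot)-g_U(x,\cdot)$ is harmonic, and the minimum principle applies. (If $v$ is infinite and $b\neq\infty$, first subtract $D^{-1}\log^+|j|_v$, which has oscillation $O(1/D)$ on $U$.)

\smallskip\noindent
b) Let $B=j(U)$. By \eqref{fibre}, the sum without absolute values equals
\[ \lambda_v(j(x),a)-g_B(j(x),a)=O(\rho_v). \]
By part a), its negative terms total $O(\rho_v)$. This proves the first claim. The second follows from the formula for the Green function of a disc. For infinite $v$, note that $x$ lies in the concentric subdisc of relative radius $r_v^{1/e_Q}$, and that $1-r_v^{1/e_Q}\gg1/N$.
\end{proof}

\subsection{Pairings of isogenous points}
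Let $\Xns(\ell)$ be the curve classifying pairs $(E,\Cc)$, where $\Cc\subset\End(E[\ell])$ is a field with $\ell^2$ elements. It has degree $\ell(\ell-1)/2$ over the $j$-line and $(\ell-1)/2$ cusps.

\begin{prop}\label{self}
\mbox{}
\begin{enumerate}
\item[a)] For every $X$ and every $x\in X$ we have $\|x\|^2\ll h(x)+\log N$.
\end{enumerate}
Now let $\ell\ge5$, and let $(X,\nu)$ be $(X_0(\ell),1)$ or $(\Xns(\ell),\ell)$. Let $x\in X$ be noncuspidal and non-CM. Put $H=h(x)+\log\ell$ and $\mathcal E=H/\ell+\nu\sqrt{H\log\ell}$.
\begin{enumerate}
\item[b)] We have $\|x\|^2\ge h(x)/6-O(\mathcal E)$.
\item[c)] Let $y$ be the image of $x$ under a cyclic isogeny of degree $m$, where $2\le m<\ell/4$. Then $|\ip{x,y}|\ll_m\mathcal E$.
\end{enumerate}
\end{prop}

\begin{proof}
For a) and b), take $\mathcal J=\{0,1728,\infty\}$. If $j(x)\notin\mathcal J$, put
\[ R_v=\sum_{\substack{x'\ne x\\ j(x')=j(x)}}g_v(x,x')=\lim_{y\to x}\big(\lambda_v(j(x),j(y))-g_v(x,y)\big). \]
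The fibre through $x$ has class zero, so \eqref{global} gives
\begin{equation}\label{norm}
\|x\|^2=\sum_vR_v-2(1-1/D)h(x).
\end{equation}

\noindent
a) Lemma~\ref{local}a), for the disc centred at $b=j(x)$, gives
\[ R_v\le2\log^+|b|_v-\log\min(|b|_v,|b-1728|_v)+O(\rho_v). \]
Now sum over $v$. If instead $x=Q$ lies over $\mathcal J$, then \eqref{global} gives $e_Q\|Q\|^2\le\sum_v\sum_{Q'}e_{Q'}g_v(Q,Q')$, where $Q'$ runs over the rest of the fibre. This is $O(\log N)$ by Lemma~\ref{local}b).

\smallskip\noindent
b) Suppose $x\in U_Q$ and $|t_b(x)|_v<r_v^2$, where $b=j(Q)\in\mathcal J$. Since $e_Q\mid6N$, Lemma~\ref{local}b) gives
\[ R_v=-(e_Q-1)\log|z(x)|_v+O(\rho_v)=\lambda_v(j(x),b)-g_v(x,Q)+O(\rho_v). \]
If there is no such $Q$, then $R_v\ge-c_v$, and $\lambda_v(j(x),b)\ll\rho_v$ for all $b\in\mathcal J$. In both cases, Proposition~\ref{gap} gives
\[ R_v\ge\sum_{b\in\mathcal J}\lambda_v(j(x),b)-\sum_{j(Q)\in\mathcal J}g_v(x,Q)-O(\rho_v), \]
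where each $Q$ is counted once. Let $s$ be the number of these $Q$. By \eqref{global} and \eqref{norm},
\[ \|x\|^2\ge(1-s/D)h(x)+\Big\langle x,\sum_QQ\Big\rangle-O(\log\ell). \]
A nonscalar element of $\GL_2(\F_\ell)$ fixes at most two lines, and normalizes at most $\ell+2$ subfields of order $\ell^2$. So $X$ has $O(\nu)$ cusps and $O(\nu)$ unramified points over $0$ and $1728$. Hence $s/D=5/6+O(1/\ell)$. Modulo fibres and cusps, $\sum_QQ$ is a combination of those unramified points with coefficients in $[0,1]$. By part a) it has norm $O(\nu\sqrt{\log\ell})$. The Cauchy--Schwarz inequality finishes the proof.

\smallskip\noindent
c) The upper bound for $\ip{x,y}$ is in Proposition~\ref{gap}. We prove the lower bound, letting all constants depend on $m$.

Let $j,j'\colon X_0(m)\to\PP^1$ be the two natural maps. Let $\Sigma$ be the finite set on which they agree, and take $\mathcal J=j(\Sigma)\cup\{0,1728\}$. Let $X'$ be the normalization of $X\times_{\PP^1}X_0(m)$. It has source and target maps $\pi_1,\pi_2\colon X'\to X$, and $(x,y)=(\pi_1\tilde x,\pi_2\tilde x)$ for some $\tilde x\in X'$. Let $\mathcal Q$ be the set of points $\pi_1\tilde Q$ with $\pi_1\tilde Q=\pi_2\tilde Q$. Each noncuspidal point of $\mathcal Q$ is fixed by one of finitely many nonintegral endomorphisms of degree $m$. These are nonscalar modulo $\ell$, so $\#\mathcal Q\ll\nu$ as in part b). We claim that for some constant $A_1$,
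\begin{equation}\label{claim}
g_v(x,y)\le A_1\Big(\rho_v+\sum_{Q\in\mathcal Q}\big(g_v(x,Q)+c_v/D\big)\Big).
\end{equation}
The summands on the right are nonnegative. By \eqref{fibre} we have $g_v(x,y)\le\lambda_v(j(x),j(y))+c_v$. So we may assume $\lambda_v(j(x),j(y))>A_2\rho_v$, with $A_2$ as large as we like.

We now compare local heights on the fixed curve $X_0(m)$. We can assume $\rho_v\ge1$ at the infinite places, and at the finitely many places where $X_0(m),j,j',\Sigma$ do not reduce well. The image of $\tilde x$ then lies in a disc $W$, centred at some $p_0\in\Sigma$, with two properties. First, $j$ and $j'$ both map $W$ into $\{|t_b|_v<r_v^2\}$, where $b=j(p_0)$. Second, $\lambda_v(j(x),j(y))\ll\lambda_v(j(x),b)$.

The connected component of the preimage of $W$ through $\tilde x$ contains a point $\tilde Q$ over $p_0$. By connectedness, $x\in U_{\pi_1\tilde Q}$ and $y\in U_{\pi_2\tilde Q}$. If these discs differ, then $g_v(x,y)\ll\rho_v$ by Lemma~\ref{local}b). So suppose both equal $U_Q$; then $Q\in\mathcal Q$.

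If $b\ne\infty$, then $e_Q\le3$. Hence $\lambda_v(j(x),b)\le3g_v(x,Q)+O(\rho_v)$, and \eqref{claim} follows. If $b=\infty$, the value of $j'/j$ at $p_0$ is $0$, $\infty$, or a root of unity other than $1$. Hence, with $e=e_Q$,
\[ \log|z(x)^e-z(y)^e|_v\ge e\log\max(|z(x)|_v,|z(y)|_v)-O(\rho_v). \]
It follows that $\log|z(x)-z(y)|_v\ge\log|z(x)|_v-O(\rho_v)$. So $g_v(x,y)\le g_v(x,Q)+O(\rho_v)$, and \eqref{claim} is proved.

Summing \eqref{claim} over $v$, and using \eqref{global} and part a), we get
\[ -\ip{x,y}\le O\Big(\log\ell+\sum_{Q\in\mathcal Q}\big(H/D+\|x\|\,\|Q\|\big)\Big)=O(\mathcal E). \qedhere \]
\end{proof}

\section{Galois images at large primes}

\subsection{Reducible primes}
Let $T_n$ be the Hecke correspondences on $X_0(\ell)$, and let $w$ be the Atkin--Lehner involution.

\begin{prop}\label{borel}
For each $d$ there are integers $n_0\le\ell_0$ with the following property. Let $\ell>\ell_0$ be prime, and let $x\in X_0(\ell)$ be a noncuspidal non-CM point of degree at most $d$. Then $wx$ occurs in $T_nx'$ for some Galois conjugate $x'$ of $x$ and some $n\le n_0$.
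\end{prop}

\begin{proof}
Put $H=h(x)+\log\ell$ and $\eta(n)=e^{-2\pi n/\sqrt\ell}$. Let $\Oo$ be the sum of the conjugates of $x$. Let $f=\sum a_nq^n$ be a weight $2$ newform on $\Gamma_0(\ell)$. If $wf=f$, then $f(i/\sqrt\ell)=0$. If $wf=-f$, then $L(f,1)=2\sum a_n\eta(n)/n$. By the first fact, and by the second together with Theorem~\ref{kato},
\begin{align}
\sum_n\eta(n)\ip{x,T_n(y+wy)}&=0\qquad(y\in X_0(\ell)),\label{rel1}\\
\sum_n\frac{\eta(n)}{n}\ip{x,T_n(\Oo-w\Oo)}&=0.\label{rel2}
\end{align}
We only use noncuspidal $y$ with $h(y)\ll H$. Since $\|T_ny\|\le\sigma_1(n)\|y\|$, the terms with $n\ge\ell$ contribute $O(H/\ell)$ for each such point. From now on, $n<\ell$.

\medskip\noindent
Step 1: Let $m(y)$ be the least $n$ such that $x$ occurs in $T_n(y+wy)$, or $\infty$ if there is none. We claim that
\begin{equation}\label{tail0}
\sum_n\frac{\eta(n)}{n^{3/4}}\sum_{\substack{z\in T_n(y+wy)\\ z\ne x}}|\ip{x,z}|\ll\big(m(y)^{-1/2}+\ell^{-1/4}\big)H.
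\end{equation}
For $z\ne x$, Proposition~\ref{gap} gives $|\ip{x,z}|\le-\ip{x,z}+O(H/\ell)$. Also $\sum\sigma_1(n)\eta(n)\ll\ell$. Because $x$ is non-CM, it occurs in $T_ny$ at most once, and only for $n$ in a single sequence $m,4m,9m,\dots$. The same holds for $wy$. So \eqref{rel1} and Proposition~\ref{self}a) give
\[ \sum_n\eta(n)\sum_{z\ne x}|\ip{x,z}|\ll\big(\ell^{1/4}m(y)^{-1/2}+1\big)H. \]
A point $z$ that comes from a cyclic isogeny of degree $n$ reappears in each degree $k^2n$. Its total weight on the left is $\sum_k\eta(k^2n)\gg\ell^{1/4}n^{-1/2}\eta(n)$. Its total weight in \eqref{tail0} is at most $\zeta(3/2)n^{-3/4}\eta(n)$. This proves the claim.

\medskip\noindent
Step 2: The terms $z=x$ would add only $O(H)$ to \eqref{tail0}. So the terms of \eqref{rel2} with $n>n_1$ total $O(dn_1^{-1/4}H)$. Fix $n_1=n_1(d)$ so that this is at most $H/100$. Put $n_0=m_1n_1$, with $m_1=m_1(d)$ to be chosen, and suppose the conclusion fails. Then $x$ does not occur in $T_nw\Oo$ for $n\le n_0$. By Proposition~\ref{gap}, the terms $-\ip{x,T_nw\Oo}$ with $n\le n_1$ contribute at least $-O_d(H/\ell)$.

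It remains to consider $z\in T_n\Oo$ with $n\le n_1$. The terms $z=x$ contribute at least $\eta(1)\|x\|^2$. Let $z\ne x$. If $m(z)>m_1$, then \eqref{tail0} with $y=z$ gives
\[ |\ip{x,z}|\ll(m_1^{-1/2}+\ell^{-1/4})H. \]
Suppose $m(z)\le m_1$. By our assumption, $x$ does not occur in $T_mwz$ for any $m\le m_1$. So $z$ is the image of $x$ under a cyclic isogeny of degree between $2$ and $m_1$, and Proposition~\ref{self}c) applies. For $m_1$ and then $\ell$ large enough, \eqref{rel2} now yields
\[ \|x\|^2\le H/10+O_d\big(\sqrt{H\log\ell}\big). \]
By Proposition~\ref{self}b), $h(x)\ll_d\log\ell$. This contradicts Theorem~\ref{lefourn} for large $\ell$.
\end{proof}

\begin{cor}\label{lines}
Let $E$ be non-CM. Consider lines $L\subset E[\ell]$, with $\ell>\ell_0(d)$, for which $(E,L)\in X_0(\ell)$ has degree at most $d$.
\begin{enumerate}
\item[a)] For each $\ell$ there is at most one such line.
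\item[b)] If there is such a line, then $[\Q(j(E)):\Q]$ is even, and $E$ is isogenous to a conjugate with a different $j$-invariant.
\item[c)] Such a line exists for at most $d$ primes $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Form the graph whose vertices are non-CM curves up to isogeny of degree prime to $\ell$, and whose edges are $\ell$-isogenies. It is a disjoint union of $(\ell+1)$-regular trees, and $\gal_\Q$ acts on it. By Proposition~\ref{borel}, each line $L$ as above gives a neighbour $E/L$ of $E$ in the Galois orbit of $E$. This orbit spans a finite vertex-transitive forest, so its vertices have valency at most one. This proves a).

If the valency is one, the orbit has even size, and this size divides $[\Q(j(E)):\Q]$. This proves b). In that case $\ell$ is also the largest prime dividing the degree of the cyclic isogeny from $E$ to one of its conjugates. This proves c).
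\end{proof}

\subsection{A functional equation}
Let $N\ge3$ be squarefree, let $E,E'$ be non-CM, and put $H=h(E)+h(E')+\log N$. An \emph{arrow} from $E$ to $E'$ is a pair $\alpha=(Z,u)$. Here $Z\subset E$ is a finite subgroup, and $u\colon(E/Z)[N]\to E'[N]$ is an isomorphism preserving Weil pairings. Put $\deg\alpha=\#Z$, and let $\bar\alpha\colon E[N]\to E'[N]$ be the induced map. Define
\[ \ip{\alpha}=\big\langle(E/Z,\iota),(E',u\iota)\big\rangle, \]
computed on $X(N)$. This does not depend on the choice of the basis $\iota$.

Multiplication by $k\ge1$ gives an arrow $k\alpha$ of degree $k^2\deg\alpha$, with $\overline{k\alpha}=k\bar\alpha$ and $\ip{k\alpha}=\ip\alpha$. Every arrow is in a unique way a multiple of a \emph{cyclic} arrow, meaning one with $Z$ cyclic.

Call $\alpha$ \emph{genuine} if $u$ comes from an isomorphism $E/Z\to E'$. Genuine arrows correspond to isogenies $E\to E'$. They satisfy $0\le\ip\alpha\ll H$, by Proposition~\ref{self}a). For all other arrows, Proposition~\ref{gap} gives
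\begin{equation}\label{abs}
|\ip\alpha|\le-\ip\alpha+O\big((H+\log\deg\alpha)/N^3\big).
\end{equation}
For fixed $Z$, the sum of $\ip\alpha$ over $u$ is zero. Therefore
\begin{equation}\label{trivial}
\sum_{\deg\alpha=n}|\ip\alpha|\ll\sigma_1(n)(H+\log n).
\end{equation}

The Weil pairings define a quadratic form $\det$ on $\Hom(E[N],E'[N])$. Put $(\gamma,\delta)=\det(\gamma+\delta)-\det\gamma-\det\delta$. For a complex function $\Phi$ on this group, define
\[ \widehat\Phi(\gamma)=\frac1{N^2}\sum_\delta\Phi(\delta)e^{2\pi i(\gamma,\delta)/N},\qquad a_n(\Phi)=\sum_{\deg\alpha=n}\Phi(\bar\alpha)\ip\alpha, \]
and $\Theta_\Phi(t)=\sum_{n\ge1}a_n(\Phi)e^{-2\pi nt/N}$. The next lemma is a form of the Godement--Jacquet functional equation \cite{GJ72}. Because the sign is essential, we include the proof, which uses Shimizu's theta kernel \cite{Sh72}.

\begin{lemma}\label{fe}
For $t>0$ we have $\Theta_\Phi(t)=-t^{-2}\Theta_{\widehat\Phi}(1/t)$.
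\end{lemma}

\begin{proof}
Choose oriented bases of the period lattices. This identifies $\Hom(E[N],E'[N])$ isometrically with $M_2(\Z/N\Z)$. It can be done so that $a_n(\Phi)=\ip{T_{\Phi,n}x,x'}$, where $x,x'\in X(N)$ lie over $E,E'$ and
\[ T_{\Phi,n}(\tau)=\sum_{\gamma\in\Gamma(N)\backslash M_2(\Z),\ \det\gamma=n}\Phi(\gamma)\,(\gamma\tau). \]
These correspondences preserve the cusps. Also $\End(\Jac X(N))\otimes\C$ acts faithfully on the sum of the weight $2$ cusp forms and their complex conjugates. So it suffices to prove the corresponding identity of operators on a cusp form $f$, for all $\Phi$.

For a real matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put
\[ p(\gamma)=a+d+i(b-c),\qquad |\gamma|^2=a^2+b^2+c^2+d^2,\qquad\varphi_t(\gamma)=p(\gamma)^2e^{-\pi t|\gamma|^2/N}. \]
For $g,g'\in\SL_2(\R)$, put $K^\Phi_t(g,g')=\sum_{\gamma\in M_2(\Z)}\Phi(\gamma)\varphi_t(g^{-1}\gamma g')$. Since $p^2$ is harmonic of degree two, Poisson summation gives
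\begin{equation}\label{poisson}
K_t^\Phi=-t^{-4}K_{1/t}^{\widehat\Phi}.
\end{equation}
Let $\tilde f(g)=(f|_2g)(i)$. Integrate $\tilde f(g)K^\Phi_t(g,g')$ over $\Gamma(N)\backslash\SL_2(\R)$ and unfold. Singular $\gamma$ contribute zero, because $f$ is cuspidal. Those with $\det\gamma<0$ contribute zero, because the representation generated by $\tilde f$ has no vector of weight $-2$.

Let $\det\gamma=n>0$. The matrix coefficient of the lowest weight vector is $4p(g^{-1})^{-2}$. So $\gamma$ contributes
\[ 4n\,\Phi(\gamma)\,\tilde f(\gamma g'/\sqrt n)\int_{\SL_2(\R)}e^{-\pi tn|g|^2/N}\,dg . \]
Under $g\mapsto|g|^2$, Haar measure becomes a multiple of Lebesgue measure on $[2,\infty)$. So this contribution equals $cNt^{-1}e^{-2\pi nt/N}\Phi(\gamma)\tilde f(\gamma g'/\sqrt n)$, with $c>0$ absolute. The lemma now follows from \eqref{poisson}.
\end{proof}

\subsection{Nonsplit Cartan primes}

\begin{prop}\label{cartan}
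Let $E$ be a non-CM elliptic curve over $F_0=\Q(j(E))$, where $[F_0:\Q]\le d$. Let $N>1$ be squarefree, and suppose its least prime factor $\ell$ is sufficiently large in terms of $d$. Let $\overline G$ be the group generated by $-1$ and the mod $N$ Galois image. Suppose that $\overline G$ normalizes a subring $\Cc=\prod_{p\mid N}\Cc_p$ of $\End(E[N])$ with $\Cc_p\cong\F_{p^2}$. Suppose also that some character $\theta$ of $\Cc^\times$ is nontrivial on every $\Cc_p^\times$ and trivial on $\overline G\cap\Cc^\times$. Then
\[ h(E)\ll_d\ell^2\log\ell+\log N. \]
\end{prop}

\begin{proof}
Put $H=h(E)+\log N$ and $\eta(n)=e^{-2\pi n/N^{1.1}}$. Let $\sigma$ run over representatives of $\gal_\Q/\gal_{F_0}$, including $\sigma=1$. Let $m_\sigma$ be the least degree of an isogeny $E\to E^\sigma$, or $\infty$ if there is none. Then $m_\sigma\ge2$ for $\sigma\ne1$. Call an arrow $\alpha$ from $E$ to $E^\sigma$ \emph{admissible} if $\bar\alpha$ is bijective and carries $\Cc$ to $\Cc^\sigma$.

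\medskip\noindent
Step 1: We show that for each $\sigma$,
\begin{equation}\label{tail}
\sum_{\substack{\alpha\text{ admissible}\\ \text{not genuine}}}\frac{\eta(\deg\alpha)}{(\deg\alpha)^{3/4}}\,|\ip\alpha|\ll\big(m_\sigma^{-1/2}+N^{-2/5}\big)H.
\end{equation}
Fix isomorphisms $\Cc_p\cong\Cc_p^\sigma$. Then $\Hom(E[p],E^\sigma[p])$ is the orthogonal direct sum of the plane $V_p^+$ of linear maps and the plane $V_p^-$ of conjugate-linear maps. So $\Psi=\prod_p(1_{V_p^+}+1_{V_p^-})$ satisfies $\widehat\Psi=\Psi$. Lemma~\ref{fe} with $t=N^{-0.1}$ gives
\begin{equation}\label{positive}
\sum_\alpha\Psi(\bar\alpha)\,\kappa(\deg\alpha)\ip\alpha=0,\qquad\kappa(n)=\eta(n)+N^{0.2}e^{-2\pi n/N^{0.9}}.
\end{equation}

We first sum the error terms of \eqref{abs} with these weights. Given $Z$, let $e$ be the largest divisor of $N$ with $E[e]\subset Z$. Nonzero elements of $V_p^\pm$ are invertible, and each of the two planes has $p+1$ elements of any given nonzero determinant. Hence
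\[ \sum_u\Psi(\bar\alpha)\le\prod_{p\mid e}2p^3\prod_{p\mid N/e}2(p+1)\ll_\epsilon e^2N^{1+\epsilon}. \]
Also $\sum_n\sigma_1(n)\kappa(e^2n)\ll N^{2.2}e^{-4}$. So the error terms total $O(N^{1/4}H)$.

Next we group the multiples of each cyclic arrow. Put
\[ W(n)=\sum_{k\ge1}2^{\omega(\gcd(k,N))}\kappa(k^2n)=\sum_{e\mid N}\sum_{k\ge1}\kappa(e^2k^2n),\qquad W_0=N^{0.65}\,\frac{\sigma_1(N)}{N}. \]
The multiples of a cyclic admissible arrow of degree $n$ have total weight $W(n)$ in \eqref{positive}. The genuine arrows have total weight at most $2W(m_\sigma)$. So \eqref{abs} and \eqref{positive} give
\begin{equation}\label{weighted}
\sum_{\substack{\alpha\text{ cyclic, admissible}\\ \text{not genuine}}}W(\deg\alpha)\,|\ip\alpha|\ll\big(W(m_\sigma)+N^{1/4}\big)H.
\end{equation}
We claim that $W_0n^{-3/4}\eta(n)\ll W(n)\ll W_0n^{-1/2}$. The upper bound follows by comparing each sum over $k$ with an integral. For $n\le N^{1/2}$, put $K=N^{0.45}n^{-1/2}\ge N^{0.2}$. Then
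\[ W(n)\gg N^{0.2}\sum_{e\mid N}\lfloor K/e\rfloor\gg W_0n^{-1/2}. \]
For $n>N^{1/2}$, use $W(n)\ge\sum_k\eta(k^2n)\gg N^{0.55}n^{-1/2}\eta(n)$ and $n^{1/4}>N^{1/8}$. This proves the claim. Now \eqref{weighted} gives \eqref{tail} for cyclic arrows. Including their multiples costs a factor of at most $\zeta(3/2)$.

\medskip\noindent
Step 2: Define $\Phi_\sigma$ on $\Hom(E[N],E^\sigma[N])$ by
\[ \Phi_\sigma(\sigma\circ g\circ c)=\theta(c)\qquad(g\in\overline G,\ c\in\Cc^\times), \]
and by zero elsewhere. This is well defined by the hypothesis on $\theta$. It is a sum of at most $2^{\omega(N)}$ functions, one for each coset $g\Cc^\times$. The Fourier transform of each is $N^{-2}$ times a product of Gauss sums for the fields $\Cc_p$. These have absolute value at most $p$, because $\theta$ is nontrivial on $\Cc_p^\times$. Thus
\begin{equation}\label{gauss}
|\widehat\Phi_\sigma|\le2^{\omega(N)}/N.
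\end{equation}

Put $a_n=\sum_\sigma a_n(\Phi_\sigma)$; this vanishes unless $\gcd(n,N)=1$. Let $Y_{/\Q}$ be the geometrically disconnected curve classifying elliptic curves with an arbitrary basis of the $N$-torsion, and let $J$ be its Jacobian. For $\gcd(n,N)=1$, let $T_n$ be the correspondence that pushes the basis forward along all isogenies of degree $n$. Fix a basis $\iota$ of $E[N]$, and let $\Oo$ be the sum of the Galois conjugates of $(E,\iota)$. The definitions show that $a_n$ is a constant multiple of
\[ \sum_{c\in\Cc^\times}\theta(c)\,\big\langle T_n(E,c^{-1}\iota),\Oo\big\rangle, \]
where different components of $Y$ are orthogonal.

The $T_n$ are commuting normal operators on $J(\Qbar)\otimes\C$. Their systems of eigenvalues are the Fourier coefficients of weight $2$ newforms $f$. By the Eichler--Shimura relation, the factor of $J$ belonging to $f$ is isogenous over $\Q$ to a power of $A_f$. The class of $\Oo$ lies in $J(\Q)\otimes\Q$. By Theorem~\ref{kato}, the sequence $(a_n)$, for $n$ prime to $N$, is therefore a linear combination of the coefficient sequences of newforms with $L(f,1)=0$.

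Let $M$ be the product of the primes up to $n_1$, where $n_1=n_1(d)<\ell$ will be chosen below. Removing Euler factors preserves a zero. So the entire function $\sum_{\gcd(n,M)=1}a_nn^{-s}$ vanishes at $s=1$.

Now work at level $NM$. Let $\Phi'_\sigma$ be the product of $\Phi_\sigma$ with the indicator function of the bijections $E[M]\to E^\sigma[M]$. By adjointness, $a_n(\Phi'_\sigma)$ equals $a_n(\Phi_\sigma)$ if $\gcd(n,M)=1$, and it is zero otherwise. Hence
\[ \sum_\sigma\int_0^\infty\Theta_{\Phi'_\sigma}(t)\,dt=0. \]
Split the integral at $t=MN^{-0.1}$, and apply Lemma~\ref{fe} to the lower range. We get
\[ \sum_{\gcd(n,M)=1}\frac{a_n}{n}\,\eta(n)=\sum_\sigma\sum_n\frac{a_n(\widehat{\Phi'_\sigma})}{n}\,e^{-2\pi n/(M^2N^{0.9})}. \]
By \eqref{gauss}, $|\widehat{\Phi'_\sigma}|\le M^22^{\omega(N)}/N$. So by \eqref{trivial}, the right side is $O_{d,M}(N^{-1/20}H)$. On the left, every term with $n\ne1$ has $n>n_1$ and involves only admissible arrows. The genuine arrows would add only $O(H)$ to \eqref{tail}. Therefore
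\begin{equation}\label{upper}
|a_1|\le O\big(dn_1^{-1/4}H\big)+O_{d,n_1}\big(N^{-1/20}H\big).
\end{equation}

\medskip\noindent
Step 3: We bound $a_1$ from below. Put $x=(E,\Cc_\ell)\in\Xns(\ell)$. There are $O(N^3/\ell^2)$ arrows of degree one from $E$ to $E^\sigma$ that carry $\Cc_\ell$ to $\Cc_\ell^\sigma$. The sum of $\ip\alpha$ over them is $2\ip{x,x^\sigma}$. The only genuine ones are $\pm1$ when $\sigma=1$, and $\Phi_1(\pm1)=1$. So \eqref{abs} gives
\begin{equation}\label{lower}
\operatorname{Re}a_1(\Phi_\sigma)\ge2\ip{x,x^\sigma}-O(H/\ell^2).
\end{equation}
For $\sigma=1$ we combine this with Proposition~\ref{self}b).

Let $m_1=m_1(d)$, and suppose $2\le m_\sigma\le m_1$. The cyclic isogeny $\psi\colon E\to E^\sigma$ carries $\Cc_\ell$ to $\Cc_\ell^\sigma$. Indeed, over a number field of degree at most $8d^2$, Galois acts on $E[\ell]$ through $\Cc_\ell\cap\psi^{-1}\Cc_\ell^\sigma\psi$. By Corollary~\ref{lines}a), it cannot act through scalars. So we may combine \eqref{lower} with Proposition~\ref{self}c).

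For $m_\sigma>m_1$ we use \eqref{tail} instead. Altogether,
\[ \operatorname{Re}a_1\ge\frac{h(E)}3-O\big(dm_1^{-1/2}H\big)-O_{d,m_1}\big(\ell^{-2/5}H+\ell\sqrt{H\log\ell}\big). \]
Choose $n_1$ and $m_1$ large in terms of $d$, and then take $\ell$ large. Comparing with \eqref{upper} gives $h(E)\le H/2+O_d(\ell\sqrt{H\log\ell})$. The proposition follows.
\end{proof}

\begin{cor}\label{transitive}
Let $E$ be a non-CM elliptic curve over $F_0=\Q(j(E))$, where $[F_0:\Q]\le d$. Let $S$ be a finite set of primes, all sufficiently large in terms of $d$, at which the Galois image normalizes a nonsplit Cartan subgroup. Let $N$ be the product of all but the four largest primes of $S$. Then $\{\pm1\}\times\gal_{F_0}$ acts transitively on the points of order $N$ of $E$.
\end{cor}

\begin{proof}
The product $\Cc^\times$ of the Cartan subgroups acts simply transitively on these points. Suppose there is a nonconstant invariant function $\phi$. Then it has a nonzero component $\phi_\theta$ for some character $\theta\ne1$ of $\Cc^\times$. Let $N_0$ be the product of the primes at which $\theta$ is nontrivial. The function $\phi_\theta$ depends only on the projection to $E[N_0]$.

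Suppose $g\in\{\pm1\}\times\gal_{F_0}$ acts on $E[N_0]$ by an element $c$ of the Cartan subgroup. Then conjugation by $g$ fixes $\theta$, so $g$ fixes $\phi_\theta$. Hence $\theta(c)=1$, and Proposition~\ref{cartan} applies to $N_0$.

Let $\ell$ be the least prime factor of $N_0$, and let $R$ be the product of the primes $p\ge\ell$ in $S$. Then $R\ge\ell^5$ and $N_0\mid R$. So $h(E)\ll_dR^{2/5}\log R$. Theorem~\ref{lefourn} now gives $R\ll_dR^{9/10}$, which is false for large $\ell$.
\end{proof}

\section{The proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}}

\subsection{Bounding orbits from below}
Let $E_0$ be a non-CM elliptic curve over $F_0=\Q(j(E_0))$, where $[F_0:\Q]\le d_0$. Let $\Lambda=\prod_\ell\Lambda_\ell$ be its adelic Tate module. Let $G\subset\GL(\Lambda)$ be generated by $-1$ and the Galois image. Fix $\ell_0\ge250d_0$ so large that the results of \S3 apply with $d=60d_0$. Divide the primes into four sets:
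\begin{itemize}
\item $S_0$ consists of the primes $\ell\le\ell_0$;
\item $S_1$ consists of the $\ell>\ell_0$ for which $G$ modulo $\ell$ contains $\SL_2(\F_\ell)$;
\item $S_2$ consists of the $\ell>\ell_0$ for which $G$ fixes a line $L_\ell\subset E_0[\ell]$;
\item $S_3$ consists of the remaining primes.
\end{itemize}
By Corollary~\ref{lines}, $L_\ell$ is unique and $\#S_2\le60d_0$. The set $S_3$ is finite \cite{Se72}. For $\ell\in S_3$, the image modulo $\ell$ normalizes a nonsplit Cartan subgroup. Indeed, the other cases in Dickson's classification would give two lines of degree at most $60d_0$.

For each $\ell$, consider the chain of lattices $\ell^k\Lambda_\ell$, $k\in\Z$. If $\ell\in S_2$, refine it by the lattices $\ell^k\Lambda_\ell'$, where $\Lambda'_\ell$ is the preimage of $L_\ell$ in $\Lambda_\ell$. For $0\ne\xi_\ell\in\Lambda_\ell\otimes\Q$, let $\Lambda(\xi_\ell)$ be the smallest member of the chain containing $\xi_\ell$. Let $\Lambda^-(\xi_\ell)$ be the next smaller member. Let $\vol$ be a Haar measure on $\Lambda\otimes\Q$.

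\begin{thm}\label{orbit}
Let $\xi=(\xi_\ell)\in\Lambda\otimes\Q$. Suppose that every $\xi_\ell$ is nonzero, and that $\Lambda(\xi_\ell)=\Lambda_\ell$ for almost all $\ell$. Put $\Lambda(\xi)=\prod_\ell\Lambda(\xi_\ell)$. Then
\[ \vol(G\xi)\gg_{d_0}\vol(\Lambda(\xi)). \]
\end{thm}

\begin{proof}
Step 1: Let $\ell\in S_1$. The simple group $\mathrm{PSL}_2(\F_\ell)$ is not a subquotient of $\GL_2(\Z_p)$ for any $p\ne\ell$. So it is a subquotient of $G\cap\GL(\Lambda_\ell)$, and this group therefore contains $\SL(\Lambda_\ell)$ \cite[IV.3.4]{Se68}. The orbit of $\xi_\ell$ under $\SL(\Lambda_\ell)$ has relative volume $1-\ell^{-2}$ in $\Lambda(\xi_\ell)$. At the cost of a factor $\zeta(2)$, we may thus project $G$, $\Lambda$ and $\xi$ to the primes outside $S_1$.

\medskip\noindent
Step 2: Let $U_\ell$ be the group of automorphisms that preserve the chain at $\ell$ and act trivially on its successive quotients. It is a pro-$\ell$ group. Hence $P=G\cap\prod U_\ell$ is the product of its projections $P_\ell$.

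Let $G^{(1)}\subset G$ be the kernel of reduction modulo $\prod_{\ell\in S_0}\ell$. Cartan normalizers are metabelian, so the second derived subgroup of $G^{(1)}$ lies in $P$. Let $\ell\in S_0$. By Theorem~\ref{arai}, the projection of $G^{(1)}$ to $\GL(\Lambda_\ell)$ has bounded index. So it contains a principal congruence subgroup of bounded level. The closed second derived subgroup of that congruence subgroup is open in $\SL(\Lambda_\ell)$. Therefore $P_\ell$ contains a principal congruence subgroup of $\SL(\Lambda_\ell)$ whose level is bounded in terms of $d_0$. In particular,
\[ \vol(P_\ell\xi_\ell)\gg_{d_0}\vol(\Lambda(\xi_\ell))\qquad(\ell\in S_0). \]

\medskip\noindent
Step 3: Let $\ell\in S_2\cup S_3$. Over $F_0(E_0[3])$, the curve $E_0$ is semistable at the places above $\ell$. These places have absolute ramification index $e\le48d_0$. The inertia group $I$ at such a place acts unipotently on $\Lambda_p$ for $p\ne\ell$. This has two consequences. First, wild inertia maps into $P_\ell$. Second, $I$ acts trivially on the successive quotients of the chain at every other $p\in S_2\cup S_3$. (For $p\in S_3$, note that a Cartan normalizer has order prime to $p$.)

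Put $V_\ell=\Lambda(\xi_\ell)/\Lambda^-(\xi_\ell)$. We claim that:
\begin{enumerate}
\item[(i)] $P_\ell\xi_\ell=\xi_\ell+\Lambda^-(\xi_\ell)$;
\item[(ii)] for some place above $\ell$, the $I$-orbit of $\xi_\ell$ in $V_\ell$ has at least $(\#V_\ell-1)/e$ elements.
\end{enumerate}
After scaling, we may assume that $\xi_\ell$ is primitive in $\Lambda_\ell$. Let $Q_k\in E_0[\ell^k]$ be its reduction.

\smallskip\noindent
Case 1: The reduction is supersingular at some place above $\ell$. We use the Newton polygon of multiplication by $\ell$ in the formal group, as in \cite[\S1.10]{Se72} and \cite{Sm23}. Normalize the valuation so that $\ell$ has valuation $1$. Let $a\in(0,1]\cap\frac1e\Z$ be the valuation of the Hasse invariant, truncated at $1$.

If $a=1$, all points of order $\ell$ have valuation $1/(\ell^2-1)$. Then no line is stable, so $\ell\in S_3$. If $a<1$, then $a<\ell/(\ell+1)$. The nonzero points of one line have valuation $(1-a)/(\ell-1)$, and the other points have valuation $a/(\ell^2-\ell)$. Then the image has order divisible by $\ell$, so $\ell\in S_2$ and that line is $L_\ell$.

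All these valuations are less than $1/e$. So each further division by $\ell$ divides the valuation by $\ell^2$. It follows that the $\ell$-part of the denominator of the valuation of $Q_k$ is $[\Lambda^-(\xi_\ell):\ell^k\Lambda_\ell]$. The orbit of $Q_k$ under wild inertia has at least this many elements. Letting $k\to\infty$ gives (i). The denominator of the valuation of $Q_1$ gives (ii).

\smallskip\noindent
Case 2: The reduction is ordinary or multiplicative at every place above $\ell$. At each place, $I$ acts on one line of $E_0[\ell]$, the \emph{multiplicative line}, by the cyclotomic character. It acts trivially on the quotient. The cyclotomic character has order at least $(\ell-1)/e>4$ on $I$. This is impossible in a nonsplit Cartan normalizer, so $\ell\in S_2$.

Suppose $L_\ell$ were the multiplicative line at every place of $\Qbar$ above $\ell$, or at none. The same would hold for all conjugates of $x=(E_0,L_\ell)$, and for their images under isogenies of degree prime to $\ell$. The opposite would hold for $wx$. This contradicts Proposition~\ref{borel}. So both kinds of place occur, which gives (ii).

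For (i), choose a basis of $\Lambda_\ell$ whose first vector reduces into $L_\ell$. Consider the homomorphism
\[ \beta\colon U_\ell\to\F_\ell^2,\qquad\begin{pmatrix}*&b\\ \ell c&*\end{pmatrix}\mapsto(b,c). \]
By Corollary~\ref{lines}a), neither $E_0[\ell]$ nor $(E_0/L_\ell)[\ell]$ is semisimple. So neither coordinate of $\beta$ vanishes identically on the $\ell$-components of a Sylow pro-$\ell$ subgroup of $G$. Let $u$ lie in that Sylow subgroup. Its components are trivial at $S_0$, and lie in the Cartan subgroups modulo the primes of $S_3$.

Let $\tau\in G$ be the square of an element of the image of $I$, chosen so that the ratio $\chi$ of its eigenvalues modulo $\ell$ satisfies $\chi^2\ne1$. Then the commutator $[\tau,u]$ lies in $P$. Conjugation by $\tau$ acts on $\F_\ell^2$ by $(\chi,\chi^{-1})$. So $\beta(P_\ell\cap\SL(\Lambda_\ell))$ is a $\tau$-stable subspace on which neither coordinate vanishes. It is therefore all of $\F_\ell^2$.

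The pro-$\ell$ group $U_\ell\cap\SL(\Lambda_\ell)$ is topologically generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \ell&1\end{smallmatrix}\right)$. So $\beta$ gives its Frattini quotient, and this group lies in $P_\ell$. It acts transitively on $\xi_\ell+\Lambda^-(\xi_\ell)$, which proves (i).

\medskip\noindent
Step 4: Let $\Omega$ be the $G$-orbit of $\xi$ in $\prod_{\ell\in S_2\cup S_3}V_\ell$. Translates of $P\xi$ lying over distinct points of $\Omega$ are disjoint. By Step 2 and (i),
\[ \vol(G\xi)\ge\#\Omega\cdot\vol(P\xi)\gg_{d_0}\frac{\#\Omega}{\prod_{\ell\in S_2\cup S_3}\#V_\ell}\,\vol(\Lambda(\xi)). \]
Let $S_3'$ be $S_3$ without its four largest primes. By Corollary~\ref{transitive}, $\Omega$ projects onto $\prod_{\ell\in S_3'}(V_\ell\setminus\{0\})$. There remain at most $60d_0+4$ primes. Their inertia groups each act on a single factor $V_\ell$. By (ii), applied to the translates of $\xi$, each fibre of the projection has at least $\prod_\ell(\#V_\ell-1)/(48d_0)$ elements, where $\ell$ runs over the remaining primes. Since $\prod_\ell(1-\ell^{-2})>0$, we conclude that $\#\Omega\gg_{d_0}\prod\#V_\ell$.
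\end{proof}

\subsection{From orbits to torsion}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $E_0$ as in \S4.1, isogenous to $E$. Since $\Hom(E,E_0)\cong\Z$, an isogeny is defined over an extension $F'/FF_0$ of degree at most two. The image $G'$ of $\gal_{F'}$ has index at most $4d$ in $G$.

The isogeny identifies the Tate module of $E$ with a lattice $\Lambda_E\subset\Lambda\otimes\Q$. Write $E(F)[\tors]=\widetilde\Lambda/\Lambda_E$. For each $\ell$, take the smallest member of the chain containing $\widetilde\Lambda_\ell$. Choose $\xi_\ell\in\widetilde\Lambda_\ell$ outside the next smaller member. Then $\widetilde\Lambda\subset\Lambda(\xi)$ and $G'\xi\subset\xi+\Lambda_E$. By Theorem~\ref{orbit},
\begin{equation}\label{final}
\vol(\widetilde\Lambda)\le\vol(\Lambda(\xi))\ll_{d_0}\vol(G\xi)\le4d\,\vol(\Lambda_E).
\end{equation}
Hence $\#E(F)[\tors]=[\widetilde\Lambda:\Lambda_E]\ll_{d_0}d$.
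\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1}, non-CM curves do not affect the limit superior. The upper bound then follows from \eqref{cm}, and the curves with $j=0$ give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $j(E_0)=j(E)$, and take the isogeny to be an isomorphism. Then $\Lambda_E=\Lambda$. By Corollary~\ref{lines}b), $S_2$ is empty. So $\Lambda(\xi)=n^{-1}\Lambda$, where $n=\exp E(F)[\tors]$. Now \eqref{final} gives $n^2\ll_{d_0}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Suppose $\mathrm{SU}(d_0)$ holds, and take $j(E_0)=j(E)$. After enlarging $\ell_0$, the sets $S_2$ and $S_3$ are empty. By Steps 1 and 2 of the proof of Theorem~\ref{orbit}, $G\cap\SL(\Lambda)$ has bounded index in $\SL(\Lambda)$. Also $\det G$ has index at most $d_0$. So $G$ has bounded index in $\GL(\Lambda)$.

Write $E(F)[\tors]\cong\Z/a\Z\times\Z/b\Z$ with $a\mid b$. The group $\GL(\Lambda)$ acts transitively on the embeddings of this group into $E_0(\Qbar)$. There are $\gg a\varphi(a)b^2$ such embeddings, and $G'$ fixes one of them. Therefore
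\[ (ab)^2\ll_{d_0}d\,\frac{a}{\varphi(a)}\ll_{d_0}d\log\log d. \]

Now suppose $\mathrm{SU}(d_0)$ fails. For infinitely many $\ell$, there is then a non-CM curve over a field of degree at most $d_0$ whose mod $\ell$ image either fixes a line or has order at most $2\ell^2$. In the first case it acquires a point of order $\ell$ in degree $d\le d_0\ell$. In the second it acquires $\ell^2$ torsion points in degree $d\le2d_0\ell^2$. In both cases
\[ T^{\neg\mathrm{CM}}_{\le d_0}(d)\ge\max\big(\ell,\ d/(2d_0)\big). \]
By Theorem~\ref{T1}, these degrees $d$ tend to infinity and the limit superior is finite. The last display shows that it is positive.
\end{proof}

\end{document}
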